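\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\skw}{\mathrm{skew}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
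\newcommand{\dd}{\,\mathrm d}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Fluids with history-dependent viscosity]{Leray--Hopf solutions for fibre suspensions and other fluids with history-dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global weak solutions, for data of any size, to the Navier--Stokes equations coupled to the Jeffery or Folgar--Tucker equation through an orientation-dependent viscosity. No diffusion in space or in orientation is needed, the anisotropy may be arbitrarily strong, and the stress may have any growth exponent $p>\frac{2d}{d+2}$. The result follows from an existence theorem for fluids whose stress is a functional of the history of the velocity gradient along particle paths. Its main hypothesis is monotonicity with respect to a weight in time, which may differ from one particle to the next. The proof is a monotonicity argument on almost every path. It rests on a pointwise div--curl inequality, which we obtain from a truncation by Fourier multipliers.
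\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Aim of the paper.}
Let $\Omega\subset\R^d$, $d\ge2$, be open and bounded. We are interested in global solutions of
\begin{equation}\label{eq:system}
\begin{cases}
\partial_tu+(u\cdot\nabla)u=-\nabla\pi+\diverg S,\qquad \diverg u=0,\\
\partial_tf+u\cdot\nabla f+\diverg_n\bigl(f\,J(\nabla u,n)\bigr)=(c_B+c_I|Du|)\,\Delta_nf,\\
u|_{\partial\Omega}=0,\qquad u(0)=u_0,\qquad f(0)=f_0,
\end{cases}
\end{equation}
with the stress
\begin{equation}\label{eq:stress}
\begin{gathered}
S=2\mu\,(\delta+Du:\C_fDu)^{\frac{p-2}2}\,\C_fDu+\sigma_f,\\
\C_f=\mathrm{Id}+\int_{\Sp}\C(n)\,f(\mathrm dn),\qquad \sigma_f=\int_{\Sp}\sigma(n)\,f(\mathrm dn).
\end{gathered}
\end{equation}
This system describes an incompressible fluid carrying oriented particles. The symbols have the following meaning:
\begin{itemize}
\item $u$ is the \emph{velocity}, $Du=(\nabla u)^\sym$ the \emph{rate of strain} and $\pi$ the \emph{pressure};
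\item $f(t,x)$, a non-negative measure on $\Sp$, is the \emph{distribution of orientations};
\item $J(M,n)=M^\skw n+b\,\bigl(M^\sym n-(n\cdot M^\sym n)n\bigr)$ is \emph{Jeffery's rotation rate}, with shape factor $b\in\R$;
\item $\C(n)$ is a symmetric positive semidefinite operator on trace-free symmetric matrices and $\sigma(n)$ is a symmetric matrix, both smooth in $n$;
\item $\mu>0$, $p>1$ and $\delta,c_B,c_I\ge0$ are constants.
\end{itemize}
Nothing in \eqref{eq:system} regularises $f$ in the variable $x$, and $f$ is a coefficient of the term of highest order in the momentum equation. Approximate solutions could therefore develop a fine mixture of orientations whose effective viscosity differs from \eqref{eq:stress}. We show that this does not happen.

\bigskip
\noindent\textbf{Fibre suspensions.}
The basic example is
\[
\C(n)D=N_p\,(n\cdot Dn)\bigl(n\otimes n-\tfrac1dI\bigr),\qquad N_p\ge0 .
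\]
For $p=2$, $\sigma=0$ and $c_B=c_I=0$ this is the classical model of non-Brownian fibres in a Newtonian liquid \cite{Jeffery,Batchelor,DA}. The particle number $N_p$ is large for slender fibres outside the dilute regime. The term with $c_I$ was proposed by Folgar and Tucker \cite{FT} to account for interactions between fibres. It degenerates wherever $Du=0$. If $c_B>0$ and $\sigma$ is a multiple of $n\otimes n-\frac1dI$, one obtains Doi's model of Brownian rods. If $c_B=c_I=0$ and $f$ is a Dirac mass, one obtains Ericksen's transversely isotropic fluid \cite{Ericksen}. Exponents $p<2$ describe shear-thinning materials, such as fibre-filled melts or, with Glen's exponent $p=\frac43$, polycrystalline ice.

\bigskip
\noindent\textbf{A Lagrangian formulation.}
Let $X(t,a)$ be the position of the particle that starts at $a$. Along its path, $f$ is determined by the function $t\mapsto\nabla u(t,X(t,a))$. Hence the stress has the form
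\begin{equation}\label{eq:simple}
S(t,X(t,a))=\cS_a\bigl[\nabla u(\cdot,X(\cdot,a))\bigr](t),
\end{equation}
where $\cS_a$ acts on matrix-valued functions of time. Laws of this kind define the simple fluids of Noll \cite{Noll}, and we work in this generality.

The operator $\cS_a$ is in general not monotone. In the examples, however, it is monotone at each history $K$ once a suitable weight is inserted. For $p=2$ this means that for every $\gamma>0$ there is a bounded function $\omega>0$, depending on $a$, $K$ and $\gamma$, such that
\begin{equation}\label{eq:intromono}
\int_0^T\omega\,(\cS_a[M]-\cS_a[K]):(M-K)\dd t\ge\int_0^T\omega\,\bigl(c\,|(M-K)^\sym|^2-\gamma|M-K|^2\bigr)\dd t
\end{equation}
for all $M$. The last term leaves room for a dependence of the stress on the history of the vorticity.

\bigskip
\noindent\textbf{Main results.}
We give informal statements here. A Leray--Hopf solution is a weak solution which satisfies
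\[
\tfrac12\|u(t)\|_{L^2}^2+\int_0^t\!\!\int_\Omega S:Du\dd x\dd r\le\tfrac12\|u_0\|_{L^2}^2 .
\]

\begin{thmintro}[Fibre suspensions, cf.\ Theorem \ref{thm:fibre}]\label{thm:A}
Let $p>\frac{2d}{d+2}$, and let $\delta>0$ if $p>2$. For every solenoidal $u_0\in L^2$ and every measurable family $f_0(x)$ of non-negative measures of bounded mass, the system \eqref{eq:system}--\eqref{eq:stress} has a global Leray--Hopf solution.
\end{thmintro}

There is no condition on the size of $\C$ or $\sigma$, and $c_B$ and $c_I$ may vanish. Theorem \ref{thm:A} is an instance of the following result.

\begin{thmintro}[History-dependent stress, cf.\ Theorem \ref{thm:main}]\label{thm:B}
Let $p>\frac{2d}{d+2}$. Suppose that $\cS$ has $p$-growth, is coercive and continuous, and is monotone in the weighted sense. Then the Navier--Stokes equations with the law \eqref{eq:simple} have a Leray--Hopf solution for every initial velocity of finite energy. Sequences of such solutions with convergent data have subsequences whose velocity gradients converge almost everywhere.
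\end{thmintro}

Theorem \ref{thm:B} also admits unbounded elastic stresses. We illustrate this with fibres in a Giesekus liquid (Theorem \ref{thm:giesekus}).

\bigskip
\noindent\textbf{The results in the context of earlier work.}
For non-Brownian suspensions, smooth solutions have been constructed in perturbative regimes, that is, for short times, small data or small volume fractions; see \cite{GR} for closure models and \cite{Duerinckx} for a kinetic model. The closest result for large data is due to Lions and Masmoudi \cite{LM07}. They obtained global weak solutions of Doi's model with the viscous stress included, which is the case $p=2$, $c_B>0$, $c_I=0$. Strong solutions in the plane, with diffusion in $x$, are studied in \cite{La}, and further references can be found in \cite{DEGH}. We are not aware of a published global existence theorem for \eqref{eq:system}--\eqref{eq:stress} with large data and large $N_p$ if $c_B=0$ or if $p\ne2$.

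That a transport equation propagates compactness from the initial data is the idea behind the work of Lions and Masmoudi \cite{LM00,LM07} and Masmoudi \cite{Masmoudi} on viscoelastic fluids, and behind the existence theorem of Bul\'{\i}\v{c}ek, Los and M\'alek \cite{BLM} for the Giesekus model. These authors derive, for the model at hand, a transport inequality for a defect measure. We use the same idea in Lagrangian form. The model then enters only through inequalities for functions of one variable, such as \eqref{eq:intromono}.

For fluids without memory, the range $p>\frac{2d}{d+2}$ was reached by Diening, R\r{u}\v{z}i\v{c}ka and Wolf \cite{DRW}; see also \cite{BDS}. It is the range in which the energy bounds make the convective term compact. Our results show that no part of it is lost when the viscosity depends on the history.

\bigskip
\noindent\textbf{Truncation by Fourier multipliers.}
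The weight in \eqref{eq:intromono} has no regularity in $a$ and cannot be part of a test function. We therefore need to know, at almost every point, that the oscillations of the stress do no positive work on those of the velocity gradient. For $p=2$ a statement of this type is proved in \cite{BLM}. The usual tool is the parabolic Lipschitz truncation \cite{KL,DRW,BDS}. It has to be adapted if the approximate equation contains a singular perturbation, as was done in \cite{LSS} for a second time derivative.

Our approximation contains a hyperviscosity. We truncate the stress and the gradient pointwise and restore the differential constraint by solving a linear problem which includes the hyperviscosity. Truncating and then projecting is a known device for stationary problems \cite{FMP,BBS}, and the viscosity of our linear problem follows the intrinsic scaling of \cite{KL}.

\bigskip
\noindent\textbf{Outline.}
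Section \ref{sec:setup} contains the hypotheses and the precise form of Theorem \ref{thm:B}. Approximate solutions are constructed in Section \ref{sec:approx}. In Section \ref{sec:minty} we state the div--curl inequality and deduce Theorem \ref{thm:B} from it. Section \ref{sec:appl} treats the suspension models. The proof of the div--curl inequality does not involve the constitutive law and is given last, in Section \ref{sec:trunc}.

\section{Setting and the main theorem}\label{sec:setup}

\subsection{Function spaces and particle paths}
We fix $p>\frac{2d}{d+2}$ and $T\in(0,\infty)$, and put $q=\frac p{p-1}$ and $Q=(0,T)\times\Omega$. Let $\cV$ be the space of solenoidal fields in $C_c^\infty(\Omega;\R^d)$. Its closures in $L^2$ and $W^{1,p}$ are denoted by $H$ and $V_p$. All these fields are extended by zero to $\R^d$. The embedding $V_p\subset H$ is compact and Korn's inequality holds on $V_p$. We write
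\[
(\nabla v)_{ij}=\partial_jv_i,\qquad(\diverg M)_i=\textstyle\sum_j\partial_jM_{ij},\qquad\curl v=\nabla v-(\nabla v)^T .
\]
The space of trace-free matrices is $\R_0^{d\times d}$. A sequence $h_k$ is \emph{$p$-equi-integrable} if $|h_k|^p$ is equi-integrable. Subsequences are not relabelled.

We need the existence and stability theorems of DiPerna and Lions for flows of solenoidal Sobolev fields, in the following form.

\begin{theorem}[{\cite[Sections II and III]{DL}}]\label{thm:DL}
For $u\in L^p(0,T;V_p)$ there is a measurable map $X\colon[0,T]\times\Omega\to\R^d$, unique up to null sets, with the following properties. For almost every $a$ and all $t$,
\[
X(t,a)=a+\int_0^tu(r,X(r,a))\dd r .
\]
Up to null sets, $(t,a)\mapsto(t,X(t,a))$ is a measure-preserving bijection of $Q$ with measurable inverse.

If $u_k$ is bounded in $L^p(0,T;V_p)$ and $u_k\to u$ in $L^1(Q)$, then the flows satisfy $X_k\to X$ in measure on $Q$.
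\end{theorem}

In \cite{DL} the flow is defined on $\R^d$. It leaves $\Omega$ invariant because $1_\Omega$ is a stationary solution of the transport equation. For a function $h$ on $Q$ we put
\[
h^X(t,a)=h(t,X(t,a)).
\]
The map $h\mapsto h^X$ is a bijection which preserves distribution functions.

\begin{lemma}\label{lem:transfer}
Let $X_k\to X$ as in Theorem \ref{thm:DL}.
\begin{enumerate}[label=(\roman*)]
\item For every measurable $h$ we have $h^{X_k}\to h^X$ in measure.
\item If $h_k\weakto h$ in $L^r(Q)$, $1\le r<\infty$, then $h_k^{X_k}\weakto h^X$ in $L^r(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is clear for uniformly continuous $h$. The general case follows from Lusin's theorem, since the flows preserve measure. For (ii) it suffices to test with bounded functions, and each of these has the form $\zeta^X$. We have
\[
\int_Qh_k^{X_k}\zeta^X=\int_Qh_k\zeta+\int_Qh_k^{X_k}(\zeta^X-\zeta^{X_k}).
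\]
The first term tends to $\int h\zeta=\int h^X\zeta^X$. The second tends to zero by (i), because $h_k^{X_k}$ is equi-integrable.
\end{proof}

\subsection{The response $\cS$}
Let $\cH=L^p(0,T;\R_0^{d\times d})$ be the space of histories. A \emph{response} is a family of maps
\[
\cS_a\colon\cH\to L^q(0,T;\R^{d\times d}_\sym),\qquad a\in\Omega,
\]
such that $a\mapsto\cS_a[M]$ is measurable for each $M$. The dependence on $a$ encodes the initial state of the material. We define
\[
W_a^t[M]=\int_0^t\cS_a[M]:M\dd r,\qquad\phi_\kappa(y)=(\kappa+y)^{p-2}y^2\quad(\kappa\ge1,\ y\ge0).
\]
Note that $\phi_\kappa$ is increasing, $\phi_\kappa(y)=\kappa^p\phi_1(y/\kappa)$ and $\phi_\kappa(y)\le(\kappa+y)^p$.

We assume that there are constants $c,C>0$ and an integrable function $g\colon\Omega\to[0,\infty)$ such that the following holds for every $a$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} \textbf{Growth.} $\int_0^T|\cS_a[M]|^q\dd t\le C\int_0^T|M|^p\dd t+g(a)$ for all $M\in\cH$.
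\item\label{S2} \textbf{Coercivity.} $W_a^t[M]\ge c\int_0^t|M^\sym|^p\dd r-g(a)$ for all $M\in\cH$ and $t\le T$.
\item\label{S3} \textbf{Continuity.} If $M_k,K_k$ are bounded in $\cH$ and $M_k-K_k\to0$ in measure, then $\cS_a[M_k]-\cS_a[K_k]\to0$ in measure. If in addition $K_k=K$ for all $k$, then $\liminf_kW_a^t[M_k]\ge W_a^t[K]$ for all $t$.
\item\label{S4} \textbf{Weighted monotonicity.} Let $K\in\cH$, $\gamma>0$ and $\kappa=1+|K^\sym|$. There is a measurable $\omega\colon(0,T)\to(0,1]$ such that, for all $M\in\cH$,
\[
\int_0^T\omega\,(\cS_a[M]-\cS_a[K]):(M-K)\dd t\ge\int_0^T\omega\,\Bigl(c\,\phi_\kappa(|(M-K)^\sym|)-\gamma\,\phi_\kappa(|M-K|)\Bigr)\dd t .
\]
\end{enumerate}
The weight may depend on $a$, $K$ and $\gamma$ in an arbitrary way.

For $M\in L^p(Q;\R_0^{d\times d})$ we set $\cS[M](t,a)=\cS_a[M(\cdot,a)](t)$. By \ref{S1} and \ref{S3}, each $\cS_a$ is continuous from the norm topology to the weak topology. Thus $a\mapsto\cS_a[M(\cdot,a)]$ is weakly measurable, and hence measurable by Pettis' theorem. By \ref{S1}, $\cS$ maps bounded subsets of $L^p(Q)$ to bounded subsets of $L^q(Q)$.

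\subsection{Leray--Hopf solutions}
Let $u\in L^p(0,T;V_p)$ have the flow $X$. Its \emph{stress} $S[u]\in L^q(Q)$ is defined by
\[
S[u]^X=\cS\bigl[(\nabla u)^X\bigr],
\]
which is \eqref{eq:simple}. A change of variables and \ref{S2} give
\begin{equation}\label{eq:work}
\int_0^t\!\!\int_\Omega S[u]:Du=\int_\Omega W_a^t\bigl[(\nabla u)^X(\cdot,a)\bigr]\dd a\ge c\int_0^t\!\!\int_\Omega|Du|^p-\|g\|_{L^1}.
\end{equation}

\begin{definition}\label{def:LH}
Let $u_0\in H$. A weakly continuous function $u\colon[0,T]\to H$ which belongs to $L^p(0,T;V_p)$ is a \textbf{Leray--Hopf solution} if, for all $t\in[0,T]$ and $\varphi\in\cV$,
\begin{gather}
\int_\Omega(u(t)-u_0)\cdot\varphi=\int_0^t\!\!\int_\Omega(u\otimes u-S[u]):\nabla\varphi,\label{eq:weak}\\
\tfrac12\|u(t)\|_{L^2}^2+\int_0^t\!\!\int_\Omega S[u]:Du\le\tfrac12\|u_0\|_{L^2}^2.\label{eq:energy}
\end{gather}
\end{definition}

By \eqref{eq:work} and Korn's inequality, \eqref{eq:energy} bounds $u$ in $L^\infty(0,T;H)\cap L^p(0,T;V_p)$.

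\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $p>\frac{2d}{d+2}$ and let $\cS$ satisfy \ref{S1}--\ref{S4}.
\begin{enumerate}[label=(\roman*)]
\item For every $u_0\in H$ there is a Leray--Hopf solution.
\item Let $u_k$ be Leray--Hopf solutions with $u_k(0)\to u_0$ in $H$. Then there is a Leray--Hopf solution $u$ with initial value $u_0$ such that, along a subsequence, $u_k\weakto u$ in $L^p(0,T;V_p)$, and $\nabla u_k\to\nabla u$ and $S[u_k]\to S[u]$ almost everywhere.
\item Suppose that $\cS_a$ is defined on $L^p_\loc([0,\infty);\R_0^{d\times d})$ and that, for every $T$, the restriction of $\cS_a[M]$ to $(0,T)$ depends only on that of $M$ and satisfies \ref{S1}--\ref{S4}. Then the solution in (i) can be found on $[0,\infty)$.
\end{enumerate}
\end{theorem}

The proof has three steps:
\begin{itemize}
\item solve the problem with an additional hyperviscosity;
\item remove the concentrations from the velocity gradients and derive two pointwise inequalities for the remaining oscillations;
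\item combine these inequalities with \ref{S4} on almost every path.
\end{itemize}

\section{The approximate problem}\label{sec:approx}

This section uses only \ref{S1}--\ref{S3}.

\subsection{Continuity of the stress}

\begin{lemma}\label{lem:super}
Let $M_k,K_k$ be bounded in $L^p(Q;\R_0^{d\times d})$ with $M_k-K_k\to0$ in measure. Then $\cS[M_k]-\cS[K_k]\to0$ in measure on $Q$. If $K_k=K$ for all $k$, then for every $t$
\[
\liminf_{k\to\infty}\int_\Omega W_a^t[M_k(\cdot,a)]\dd a\ge\int_\Omega W_a^t[K(\cdot,a)]\dd a .
\]
\end{lemma}

\begin{proof}
By the subsequence principle we may assume that $M_k-K_k\to0$ almost everywhere. Put
\[
N_k(a)=\|M_k(\cdot,a)\|_\cH^p+\|K_k(\cdot,a)\|_\cH^p,\qquad\rho_k(a)=\int_0^T\min\{1,|\cS[M_k]-\cS[K_k]|\}(t,a)\dd t .
\]
Then $\int_\Omega N_k\le C$. Fix $\Lambda>0$. Applying \ref{S3} along those $k$ for which $N_k(a)\le\Lambda$, we see that $\rho_k1_{\{N_k\le\Lambda\}}\to0$ almost everywhere. Dominated convergence and Chebyshev's inequality give $\limsup_k\int_\Omega\rho_k\le CT/\Lambda$. This proves the first assertion.

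For the second, let $\theta>0$. For almost every $a$,
\[
\liminf_{k\to\infty}\bigl(W_a^t[M_k(\cdot,a)]+\theta N_k(a)\bigr)\ge W_a^t[K(\cdot,a)].
\]
Indeed, $W_a^t\ge-g(a)$, so $N_k(a)$ is bounded along any subsequence on which the bracket has a finite limit, and \ref{S3} applies. Now use Fatou's lemma and let $\theta\to0$.
\end{proof}

\begin{corollary}\label{cor:closed}
Let $u_k\weakto u$ in $L^p(0,T;V_p)$, $u_k\to u$ in $L^1(Q)$ and $\nabla u_k\to\nabla u$ in measure. Then $S[u_k]\to S[u]$ in measure and weakly in $L^q(Q)$, and for every $t$
\[
\liminf_{k\to\infty}\int_0^t\!\!\int_\Omega S[u_k]:Du_k\ge\int_0^t\!\!\int_\Omega S[u]:Du .
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:transfer}(i), $(\nabla u_k)^{X_k}\to(\nabla u)^X$ in measure. Lemma \ref{lem:super} and \eqref{eq:work} yield the inequality, and also $S[u_k]^{X_k}\to S[u]^X$ in measure. Since $S[u]^{X_k}$ has the same limit, $(S[u_k]-S[u])^{X_k}\to0$ in measure, and hence so does $S[u_k]-S[u]$. Weak convergence follows from the bound in $L^q(Q)$.
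\end{proof}

\subsection{Existence of approximate solutions}
We shall use the classical compactness argument of Hopf twice.

\begin{lemma}\label{lem:hopf}
Let $u_k\colon[0,T]\to H$ be weakly continuous and bounded in $L^\infty(0,T;H)\cap L^p(0,T;V_p)$. Suppose that, for each $\varphi$ in a dense subset of $H$, the functions $t\mapsto\int_\Omega u_k(t)\cdot\varphi$ with $k$ large are bounded in $W^{1,q}(0,T)$. Then there is a weakly continuous $u$ such that, along a subsequence, $u_k(t)\weakto u(t)$ in $H$ for every $t$, $u_k\weakto u$ in $L^p(0,T;V_p)$, and $u_k\to u$ in $L^r(Q)$ for all $r<p\frac{d+2}d$.
\end{lemma}

\begin{proof}
The Arzel\`a--Ascoli theorem and a diagonal argument give weak convergence in $H$, uniformly in $t$. As $V_p\subset H$ is compact, Ehrling's lemma yields convergence in $L^p(0,T;H)$. By the Gagliardo--Nirenberg inequality, $u_k$ is bounded in $L^{p(d+2)/d}(Q)$.
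\end{proof}

Observe that $p\frac{d+2}d>2$. We fix an integer $m>\frac d2+1$.

\begin{proposition}\label{prop:approx}
For $u_0\in H$ and $\eps>0$ there is a weakly continuous $u\colon[0,T]\to H$ in $L^p(0,T;V_p)$ which satisfies \eqref{eq:energy} and
\begin{equation}\label{eq:approx}
\int_\Omega(u(t)-u_0)\cdot\varphi=\int_0^t\!\!\int_\Omega\Bigl((u\otimes u-S[u]):\nabla\varphi-\eps\,u\cdot(-\Delta)^m\varphi\Bigr)
\end{equation}
for all $t\in[0,T]$ and $\varphi\in\cV$.
\end{proposition}

\begin{proof}
Choose increasing finite-dimensional subspaces $H_N\subset\cV$ whose union is dense in $\cV$ for the norm of $W^{m,2}$. For $v\in C([0,T];H_N)$ define $\Psi v\in C([0,T];H_N)$ by
\[
\int_\Omega(\Psi v(t)-u_0)\cdot\varphi=\int_0^t\!\!\int_\Omega\Bigl((v\otimes v-S[v]):\nabla\varphi-\eps\,\nabla^mv\cdot\nabla^m\varphi\Bigr),\qquad\varphi\in H_N .
\]
By \ref{S1}, $\Psi$ maps bounded sets to bounded subsets of $W^{1,q}(0,T;H_N)$, so it is compact. Together with Corollary \ref{cor:closed}, this also shows that $\Psi$ is continuous. If $v=\theta\Psi v$ with $\theta\in[0,1]$, testing the differentiated equation with $v(t)$ gives
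\begin{equation}\label{eq:galerkin}
\tfrac12\|v(t)\|_{L^2}^2+\theta\int_0^t\!\!\int_\Omega\bigl(S[v]:Dv+\eps|\nabla^mv|^2\bigr)\le\tfrac12\|u_0\|_{L^2}^2 .
\end{equation}
By \eqref{eq:work}, $\|v(t)\|_{L^2}^2\le\|u_0\|_{L^2}^2+2\|g\|_{L^1}$. Schaefer's theorem therefore provides a fixed point $v_N$.

By \eqref{eq:galerkin} with $\theta=1$, the sequence $v_N$ is bounded in $L^\infty(0,T;H)$, $L^p(0,T;V_p)$ and $L^2(0,T;W^{m,2})$. Lemma \ref{lem:hopf} gives a subsequence which converges in $L^2(Q)$ to some $u$. Interpolation with the last bound shows that $\nabla v_N\to\nabla u$ in $L^2(Q)$. Corollary \ref{cor:closed} now yields \eqref{eq:energy}, and it allows us to pass to the limit in the equation for $\varphi\in\bigcup_NH_N$. Since $W^{m,2}(\R^d)\subset W^{1,\infty}(\R^d)$, the limit equation extends to all $\varphi\in\cV$. An integration by parts gives \eqref{eq:approx}.
\end{proof}

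\section{Monotonicity along paths \& the proof of Theorem \ref{thm:main}}\label{sec:minty}

\subsection{Oscillations and concentrations}
We separate the two effects by the following well-known splitting, cf.\ \cite{FMP}.

\begin{lemma}\label{lem:split}
Let $h_k$ be bounded in $L^r(Q)$, $1<r<\infty$. Along a subsequence there are $\ell_k\to\infty$ such that $h_k^\eq=h_k1_{\{|h_k|\le\ell_k\}}$ is $r$-equi-integrable. Moreover, $h_k-h_k^\eq\to0$ in $L^s(Q)$ for $1\le s<r$.
\end{lemma}

\begin{proof}
We may assume that $b_j=\lim_k\int_{\{|h_k|\le j\}}|h_k|^r$ exists for every integer $j$. These numbers increase to a finite limit $b_\infty$. Let $\ell_k\to\infty$ so slowly that $\int|h_k^\eq|^r\to b_\infty$. Then $\lim_k\int_{\{|h_k^\eq|>j\}}|h_k^\eq|^r=b_\infty-b_j$, which gives equi-integrability. Finally, $\int|h_k-h_k^\eq|^s\le\ell_k^{s-r}\int|h_k|^r$.
\end{proof}

The next two statements concern sequences with the following properties, where $1<s<\min\{p,q\}$.
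\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $u_k\weakto u$ in $L^p(0,T;V_p)$ and $u_k\to u$ in $L^s(Q)$.
\item\label{P2} $S_k\weakto\bar S$ in $L^q(Q)$ and $R_k\to R$ in $L^s(Q)$.
\item\label{P3} For some $\eps_k\ge0$ with $\eps_k\to0$ we have, as distributions on $Q$,
\[
\curl\bigl(\partial_tu_k+\eps_k(-\Delta)^mu_k-\diverg(S_k+R_k)\bigr)=0 .
\]
\item\label{P4} For some $\ell_k\to\infty$, the sequence $G_k=(\nabla u_k-\nabla u)1_{\{|\nabla u_k-\nabla u|\le\ell_k\}}$ is $p$-equi-integrable.
\end{enumerate}
Then $G_k$ is trace-free, $G_k\weakto0$ in $L^p(Q)$, and $S_k:G_k$ is equi-integrable by H\"older's inequality.

\begin{proposition}[Div--curl inequality]\label{prop:divcurl}
Assume \ref{P1}--\ref{P4}. If $S_k:G_k\weakto P$ in $L^1(Q)$, then $P\le0$ almost everywhere.
\end{proposition}

This is proved in Section \ref{sec:trunc}. The second statement is a local form of Korn's inequality.

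\begin{lemma}\label{lem:korn}
Assume \ref{P1} and \ref{P4}, and let $\kappa\ge1$ be a constant. If $\phi_\kappa(|G_k|)\weakto\alpha$ and $\phi_\kappa(|G_k^\sym|)\weakto\beta$ in $L^1(Q)$, then $\alpha\le C_K\beta$ almost everywhere, where $C_K$ depends only on $d$ and $p$.
\end{lemma}

\begin{proof}
For compactly supported $v$ we have $\nabla v=\mathcal R(Dv)$ with $\mathcal R=\nabla\Delta^{-1}(2\diverg-\nabla\tr)$. This operator is bounded on $L^r(\R^d)$ for $1<r<\infty$. Put $p_-=\min\{p,2\}$ and $p_+=\max\{p,2\}$, and fix $1<r_0<p_-$ and $r_1>p_+$. Splitting a function $h$ at height $y$ gives
\[
|\{|\mathcal Rh|>y\}|\le C\int\min\bigl\{(|h|/y)^{r_0},(|h|/y)^{r_1}\bigr\}\dd x .
\]
The function $y^{-p_-}\phi_\kappa(y)$ is non-decreasing and $y^{-p_+}\phi_\kappa(y)$ is non-increasing. Hence integration against $\phi_\kappa(y)\dd y/y$ yields
\begin{equation}\label{eq:modular}
\int\phi_\kappa(|\mathcal Rh|)\dd x\le C(d,p)\int\phi_\kappa(|h|)\dd x .
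\end{equation}

Let $\eta\in C_c^\infty(Q;[0,1])$. Since $\nabla(\eta(u_k-u))-\eta G_k\to0$ in $L^s$, we have $\eta G_k-\mathcal R(\eta G_k^\sym)\to0$ in $L^s$. Put $e_k=\min\{|G_k|,|\eta G_k-\mathcal R(\eta G_k^\sym)|\}$. Then
\[
\eta|G_k|\le|\mathcal R(\eta G_k^\sym)|+e_k,
\]
and $\int_Q\phi_\kappa(e_k)\to0$ by Vitali's theorem. From $\phi_\kappa(2y)\le2^{p_+}\phi_\kappa(y)$ and \eqref{eq:modular} we obtain
\[
\int_{\{\eta=1\}}\alpha\le C_K\int_{\{\eta>0\}}\beta .
\]
Thus $\int_B\alpha\le C_K\int_B\beta$ for every closed ball $B\subset Q$, and the lemma follows.
\end{proof}

\subsection{Passing to the limit in the stress}

\begin{proposition}\label{prop:compact}
Let $\cS$ satisfy \ref{S1}--\ref{S4}. Let $u_k$ be bounded in $L^\infty(0,T;H)\cap L^p(0,T;V_p)$ and satisfy \eqref{eq:approx} with parameters $\eps_k\ge0$, $\eps_k\to0$, and with initial values $u_k(0)$. Then a subsequence converges to some $u$ as in Lemma \ref{lem:hopf}, and $\nabla u_k\to\nabla u$ in measure.
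\end{proposition}

\begin{proof}
\textbf{Step 1: Eulerian inequalities.}
Lemma \ref{lem:hopf} applies by \eqref{eq:approx} and \ref{S1}. Choose $s\in(1,\min\{p,q\})$ with $2s<p\frac{d+2}d$, and put $S_k=S[u_k]$ and $R_k=-u_k\otimes u_k$. Along a subsequence \ref{P1} and \ref{P2} hold, and so does \ref{P4} by Lemma \ref{lem:split}. Property \ref{P3} follows by testing \eqref{eq:approx} with divergences of skew-symmetric matrix fields.

By the Dunford--Pettis theorem we may assume that $S_k:G_k\weakto P$ in $L^1(Q)$, and that
\[
\phi_{2^j}(|G_k|)\weakto\alpha^{(j)},\qquad\phi_{2^j}(|G_k^\sym|)\weakto\beta^{(j)}\qquad\text{in }L^1(Q)
\]
for all integers $j\ge0$. Proposition \ref{prop:divcurl} and Lemma \ref{lem:korn} give
\begin{equation}\label{eq:euler}
P\le0,\qquad\alpha^{(j)}\le C_K\beta^{(j)}\qquad\text{almost everywhere.}
\end{equation}

\smallskip
\noindent\textbf{Step 2: Lagrangian inequalities.}
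Let $X_k$ and $X$ be the flows of $u_k$ and $u$. Define
\[
K=(\nabla u)^X,\qquad M_k=K+G_k^{X_k},\qquad\kappa=1+|K^\sym| .
\]
The difference
\[
M_k-(\nabla u_k)^{X_k}=(\nabla u)^X-(\nabla u)^{X_k}-(\nabla u_k-\nabla u-G_k)^{X_k}
\]
tends to zero in measure. By Lemma \ref{lem:super}, so does $\cS[M_k]-S_k^{X_k}$. The latter sequence is bounded in $L^q(Q)$ and $G_k^{X_k}$ is $p$-equi-integrable, so their product tends to zero in $L^1(Q)$. Hence
\[
P_k:=(\cS[M_k]-\cS[K]):(M_k-K)=(S_k:G_k)^{X_k}-\cS[K]:G_k^{X_k}+o(1)\qquad\text{in }L^1(Q).
\]
Lemma \ref{lem:transfer}(ii) shows that $G_k^{X_k}\weakto0$ in $L^p(Q)$ and that
\begin{equation}\label{eq:lag1}
P_k\weakto P^X\le0\qquad\text{in }L^1(Q).
\end{equation}

The functions $\alpha_k=\phi_\kappa(|M_k-K|)$ and $\beta_k=\phi_\kappa(|(M_k-K)^\sym|)$ are equi-integrable. We may assume that they converge weakly in $L^1(Q)$ to $\alpha$ and $\beta$. On the set $\{2^j\le\kappa<2^{j+1}\}$, the functions $\phi_\kappa$ and $\phi_{2^j}$ agree up to a factor $2^{|p-2|}$. Therefore \eqref{eq:euler} and Lemma \ref{lem:transfer}(ii) imply
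\begin{equation}\label{eq:lag2}
\alpha\le C_0\beta\quad\text{almost everywhere},\qquad C_0=4^{|p-2|}C_K .
\end{equation}

\smallskip
\noindent\textbf{Step 3: The argument on a single path.}
By Mazur's lemma, a sequence of convex combinations of the triples $(P_k,\alpha_k,\beta_k)$ converges to $(P^X,\alpha,\beta)$ strongly in $L^1(Q)$. By Fubini's theorem, a subsequence of these combinations converges in $L^1(0,T)$ for almost every fixed $a$. Fix such an $a$, for which also $K(\cdot,a)$ and all $M_k(\cdot,a)$ belong to $\cH$, and for which the inequalities in \eqref{eq:lag1} and \eqref{eq:lag2} hold at almost every $t$.

Let $\omega$ be the weight given by \ref{S4} for this $a$, the history $K(\cdot,a)$ and $\gamma=c/(2C_0)$. Then
\[
\int_0^T\omega\,P_k(t,a)\dd t\ge\int_0^T\omega\,(c\beta_k-\gamma\alpha_k)(t,a)\dd t\qquad\text{for all }k .
\]
This inequality is linear in the triple, and $\omega$ is bounded and independent of $k$. It thus passes to convex combinations and to their limit. With \eqref{eq:lag1} and \eqref{eq:lag2} we get
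\[
0\ge\int_0^T\omega\,(c\beta-\gamma\alpha)(t,a)\dd t\ge\gamma\int_0^T\omega\,\alpha(t,a)\dd t .
\]
Since $\omega>0$, it follows that $\alpha(\cdot,a)=0$.

So $\alpha=0$ almost everywhere in $Q$, and the non-negative functions $\alpha_k$ tend to zero in $L^1(Q)$. Consequently $G_k^{X_k}\to0$ in measure. The same is then true of $G_k$ and of $\nabla u_k-\nabla u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (i), let $u_k$ be given by Proposition \ref{prop:approx} with $\eps_k=1/k$. For (ii), take the given sequence and $\eps_k=0$. In both cases \eqref{eq:energy} provides the bounds needed in Proposition \ref{prop:compact}. Corollary \ref{cor:closed}, the convergence of $u_k$ in $L^2(Q)$ and the weak convergence of $u_k(t)$ allow us to pass to the limit in \eqref{eq:approx} and \eqref{eq:energy}. A further subsequence turns convergence in measure into convergence almost everywhere.

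For (iii), solve the $N$-th Galerkin problem on $[0,N]$. The restriction of this solution to $[0,T]$, $T\le N$, solves the Galerkin problem on that interval. Both passages to the limit can then be carried out for all $T\in\mathbb N$ at once by a diagonal argument.
\end{proof}

\section{Fibre suspensions}\label{sec:appl}

\subsection{Viscosities that depend on a bounded internal variable}
Let $Z$ be a compact subset of a Euclidean space. We consider responses
\begin{equation}\label{eq:internal}
\cS_a[M](t)=\Sigma\bigl(z_a[M](t),M^\sym(t)\bigr),
\end{equation}
where $\Sigma$ is continuous with symmetric values, and $z_a[M]\in C([0,T];Z)$ is measurable in $a$. We assume that, for $z,z'\in Z$ and trace-free symmetric $D,E$,
\begin{gather}
(\Sigma(z,D)-\Sigma(z,E)):(D-E)\ge c_0\,\phi_{1+|E|}(|D-E|),\qquad c_0>0,\label{eq:sig1}\\
|\Sigma(z,D)|\le C(1+|D|)^{p-1},\qquad|\Sigma(z,D)-\Sigma(z',D)|\le C(1+|D|)^{p-1}|z-z'|.\label{eq:sig2}
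\end{gather}
For the internal variable we require that
\begin{equation}\label{eq:lip}
|z_a[M](t)-z_a[K](t)|\le\Lambda_a\bigl(\|K\|_{L^1}\bigr)\int_0^t|M-K|\dd r
\end{equation}
for all $M,K\in\cH$ and $t\le T$, with non-decreasing functions $\Lambda_a$.

\begin{proposition}\label{prop:internal}
Under the assumptions \eqref{eq:sig1}--\eqref{eq:lip}, the response \eqref{eq:internal} satisfies \ref{S1}--\ref{S4}.
\end{proposition}

\begin{proof}
\textbf{\ref{S1}--\ref{S3}.}
Condition \ref{S1} follows from \eqref{eq:sig2}. Taking $E=0$ in \eqref{eq:sig1} gives $\Sigma(z,D):D\ge c|D|^p-C$, and thus \ref{S2}. In the situation of \ref{S3} we have $M_k-K_k\to0$ in $L^1$, so $z_a[M_k]-z_a[K_k]\to0$ uniformly. As $\Sigma$ is uniformly continuous on bounded sets, the difference of the stresses tends to zero in measure. The assertion on the work follows from Fatou's lemma.

\smallskip
\noindent\textbf{\ref{S4}.}
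For every $A>0$ there is $C_A$ such that
\begin{equation}\label{eq:young}
Ahy\le\phi_1(y)+C_Ah^2\qquad(0\le h\le1,\ y\ge0).
\end{equation}
Indeed, $\phi_1(y)\ge Ay$ for large $y$, and on a bounded interval $\phi_1(y)$ is comparable to $y^2$.

Fix $a$ and $K$, and let $\kappa=1+|K^\sym|$. For $M\in\cH$ put
\[
h(t)=\min\Bigl\{1,\int_0^t|M-K|\dd r\Bigr\}.
\]
Since $Z$ is bounded, \eqref{eq:lip} gives $|z_a[M]-z_a[K]|\le\Lambda h$ with $\Lambda$ independent of $M$. We add and subtract $\Sigma(z_a[M],K^\sym)$ and use \eqref{eq:sig1}, \eqref{eq:sig2}, and then \eqref{eq:young} with $y=|(M-K)^\sym|/\kappa$. This yields
\begin{equation}\label{eq:garding}
\begin{split}
(\cS_a[M]-\cS_a[K]):(M-K)&\ge c_0\,\phi_\kappa(|(M-K)^\sym|)-C\Lambda\kappa^{p-1}h\,|(M-K)^\sym|\\
&\ge\tfrac{c_0}2\,\phi_\kappa(|(M-K)^\sym|)-C_*\kappa^ph^2,
\end{split}
\end{equation}
where $C_*$ depends on $a$ and $K$ but not on $M$. Next, \eqref{eq:young} with $A=2$ and $y=|M-K|/\kappa$ gives
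\[
(h^2)'\le2h|M-K|\le\kappa^{1-p}\phi_\kappa(|M-K|)+C_2\kappa h^2 .
\]
Given $\gamma>0$, let $N=C_2+C_*/\gamma$ and
\[
e(t)=\exp\Bigl(-N\int_0^t\kappa\dd r\Bigr),\qquad\omega=\kappa^{1-p}e .
\]
Since $h(0)=0$, we have $\int_0^T(eh^2)'\dd t\ge0$, and therefore
\[
(N-C_2)\int_0^T\omega\,\kappa^ph^2\dd t\le\int_0^T\omega\,\phi_\kappa(|M-K|)\dd t .
\]
Integrating \eqref{eq:garding} against $\omega$ now gives \ref{S4} with the constant $c_0/2$.
\end{proof}

\subsection{The orientation along a path}
For a matrix $M$ and $\chi\in C^\infty(\Sp)$ put
\[
\cA(M)\chi=J(M,\cdot)\cdot\nabla_n\chi+(c_B+c_I|M^\sym|)\Delta_n\chi .
\]
We write $\langle f,\chi\rangle=\int_{\Sp}\chi\dd f$ and fix an even integer $l>2+\frac{d-1}2$, so that $W^{l,2}(\Sp)\subset C^2(\Sp)$.

\begin{lemma}\label{lem:FP}
Let $f_0$ be a non-negative measure on $\Sp$ of mass $\rho$. To each $M\in L^1(0,T;\R_0^{d\times d})$ one can assign non-negative measures $f[M](t)$ of mass $\rho$ such that, for all smooth $\chi$ and all $t$,
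\begin{gather}
\langle f[M](t),\chi\rangle=\langle f_0,\chi\rangle+\int_0^t\langle f[M](r),\cA(M(r))\chi\rangle\dd r,\label{eq:FP}\\
|\langle f[M](t)-f[K](t),\chi\rangle|\le C\rho\,\|\chi\|_{W^{l,2}}\exp\Bigl(C\int_0^t|K|\Bigr)\int_0^t|M-K|\dd r .\label{eq:FPlip}
\end{gather}
They depend measurably on $f_0$. If $c_B=c_I=0$, then $f[M](t)$ is the image of $f_0$ under the flow of $\dot n=J(M,n)$.
\end{lemma}

\begin{proof}
First let $M$ be a step function. On each step, $\cA(M)$ is either uniformly elliptic or a smooth vector field. Hence the backward problem
\[
\partial_r\chi_r^M+\cA(M(r))\chi_r^M=0\quad(0<r<t),\qquad\chi_t^M=\chi,
\]
has a unique solution which is smooth in $n$. The solution operator preserves positivity and constants. The operator $(1-\Delta_n)^{l/2}$ commutes with $\Delta_n$, and its commutator with $J(M,\cdot)\cdot\nabla_n$ has order $l$ and coefficients bounded by $C|M|$. The energy estimate therefore gives
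\begin{equation}\label{eq:backward}
\|\chi_r^M\|_{W^{l,2}}\le C\exp\Bigl(C\int_0^t|M|\Bigr)\|\chi\|_{W^{l,2}} .
\end{equation}
Define $\langle f[M](t),\chi\rangle=\langle f_0,\chi_0^M\rangle$. This is a non-negative measure of mass $\rho$, and \eqref{eq:FP} holds. If $K$ is a second step function, differentiation of $r\mapsto\langle f[M](r),\chi_r^K\rangle$ gives
\[
\langle f[M](t)-f[K](t),\chi\rangle=\int_0^t\bigl\langle f[M](r),(\cA(M(r))-\cA(K(r)))\chi_r^K\bigr\rangle\dd r .
\]
The integrand is bounded by $C\rho|M-K|\,\|\chi_r^K\|_{C^2}$, so \eqref{eq:backward} implies \eqref{eq:FPlip}.

Step functions are dense in $L^1$. By \eqref{eq:FPlip}, the definition extends to all $M$ by weak-$*$ limits, uniformly in $t$. All assertions are preserved in the limit; for the last one we use the continuous dependence of the flow on $M\in L^1$.
\end{proof}

\begin{theorem}\label{thm:fibre}
Let $p>\frac{2d}{d+2}$ and let the coefficients be as described after \eqref{eq:stress}, with $\delta>0$ if $p>2$. Let $u_0\in H$, and let $f_0(x)$, $x\in\Omega$, be a weakly-$*$ measurable family of non-negative measures on $\Sp$ of mass at most $\bar\rho<\infty$.

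Then there are a weakly continuous $u\colon[0,\infty)\to H$ in $L^p_\loc([0,\infty);V_p)$ and a weakly-$*$ measurable family $f(t,x)$ of non-negative measures of mass at most $\bar\rho$ with the following properties. The relations \eqref{eq:weak} and \eqref{eq:energy} hold for all $t\ge0$ with the stress \eqref{eq:stress}, and
\begin{equation}\label{eq:kinetic}
\int_0^\infty\!\!\int_\Omega\Bigl((\partial_t\psi+u\cdot\nabla\psi)\langle f,\chi\rangle+\psi\,\langle f,\cA(\nabla u)\chi\rangle\Bigr)+\int_\Omega\psi(0)\langle f_0,\chi\rangle=0
\end{equation}
for all $\psi\in C_c^\infty([0,\infty)\times\R^d)$ and $\chi\in C^\infty(\Sp)$. If $c_B=c_I=0$ and the $f_0(x)$ are Dirac masses, then so are the $f(t,x)$.
\end{theorem}

\begin{proof}
Let $f_a[M]$ be given by Lemma \ref{lem:FP} with initial value $f_0(a)$, and put
\[
z_a[M]=\bigl(\C_{f_a[M]},\sigma_{f_a[M]}\bigr).
\]
For a suitable $\Lambda$, this takes values in the compact convex set $Z$ of pairs $(\C,\sigma)$ with $\mathrm{Id}\le\C\le\Lambda\,\mathrm{Id}$ and $|\sigma|\le\Lambda$. By \eqref{eq:FPlip}, it satisfies \eqref{eq:lip} and depends only on the past of $M$. Let
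\[
\Sigma\bigl((\C,\sigma),D\bigr)=2\mu(\delta+D:\C D)^{\frac{p-2}2}\C D+\sigma .
\]
The first bound in \eqref{eq:sig2} is clear, and the second follows by differentiating in $\C$. Recall the elementary inequality
\[
\Bigl((\delta+|y|^2)^{\frac{p-2}2}y-(\delta+|y'|^2)^{\frac{p-2}2}y'\Bigr)\cdot(y-y')\ge c\,\bigl(\sqrt\delta+|y'|+|y-y'|\bigr)^{p-2}|y-y'|^2 .
\]
With $y=\C^{1/2}D$ and $y'=\C^{1/2}E$ it gives \eqref{eq:sig1}; here we use that $\delta>0$ if $p>2$.

Proposition \ref{prop:internal} and Theorem \ref{thm:main}(iii) provide a Leray--Hopf solution $u$ on $[0,\infty)$ with flow $X$. Define $f$ by
\[
f^X(t,a)=f_a\bigl[(\nabla u)^X(\cdot,a)\bigr](t).
\]
The right-hand side is measurable, because $f_a[M](t)$ is measurable in $a$ and continuous in $(M,t)$. By construction, $S[u]$ is the stress \eqref{eq:stress}. For almost every $a$, the function $t\mapsto\psi(t,X(t,a))\langle f^X(t,a),\chi\rangle$ is absolutely continuous. We compute its derivative with \eqref{eq:FP}, integrate over $t$ and $a$, and change variables. This gives \eqref{eq:kinetic}. The last assertion is contained in Lemma \ref{lem:FP}.
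\end{proof}

\subsection{Fibres in a viscoelastic liquid}
We now take $p=2$ and add to \eqref{eq:stress} an elastic stress $B$ which obeys the Giesekus law. With the material constants set to one, this law reads
\begin{equation}\label{eq:giesekus}
\partial_tB+(u\cdot\nabla)B=\nabla u\,B+B(\nabla u)^T-B^2+B,\qquad B(0)=B_0 .
\end{equation}
Without fibres, existence is due to \cite{Masmoudi,BLM}, from which we take the factorisation $B=FF^T$.

\begin{theorem}\label{thm:giesekus}
Let $p=2$, let $u_0$ and $f_0$ be as in Theorem \ref{thm:fibre}, and let $B_0\in L^1(\Omega)$ be symmetric and positive semidefinite. Then the conclusion of Theorem \ref{thm:fibre} holds with the stress $S+B$, where $B\in L^2_\loc([0,\infty);L^2(\Omega))$ is a positive semidefinite distributional solution of \eqref{eq:giesekus}.
\end{theorem}

\begin{proof}
For $M\in\cH$ let $F=F_a[M]$ solve
\[
\dot F=MF-\tfrac12(FF^TF-F),\qquad F(0)=B_0(a)^{1/2},
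\]
and put $B_a[M]=FF^T$. Let $\cS_a$ be the response from the proof of Theorem \ref{thm:fibre}. We verify \ref{S1}--\ref{S4} for $\cS_a+B_a$.

Writing $B=B_a[M]$, we have $\frac12(|F|^2)'=B:M-\frac12(|B|^2-\tr B)$. Hence $|F|\le|F(0)|\exp(\|M\|_{L^1}+T)$, so $F$ exists on $[0,T]$. As $\tr B\le\frac12|B|^2+\frac d2$, we also get
\[
\int_0^tB:M\dd r\ge\tfrac14\int_0^t|B|^2\dd r-\tfrac12\tr B_0(a)-\tfrac{dT}4 .
\]
This gives \ref{S2} and, by Young's inequality, \ref{S1}. By Gronwall's lemma, $M\mapsto B_a[M]$ is Lipschitz from bounded subsets of $L^1$ to $C([0,T])$, which gives \ref{S3}.

For \ref{S4}, fix $a$, $K$ and $\gamma$, and note that $\phi_\kappa(y)=y^2$. Put $\tilde F=F_a[K]$ and $E=F-\tilde F$. The map $F\mapsto FF^TF$ is monotone, being the gradient of the convex function $\frac14|FF^T|^2$. Thus
\[
\tfrac12(|E|^2)'\le(M-K):EF^T+\kappa|E|^2 .
\]
Since $B_a[M]-B_a[K]=EF^T+\tilde FE^T$ and $\tilde F$ is bounded, it follows that
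\[
(B_a[M]-B_a[K]):(M-K)\ge\tfrac12(|E|^2)'-C'\kappa^2|E|^2-\tfrac\gamma2|M-K|^2,
\]
with $C'$ independent of $M$. Let $\omega(t)=\exp(-N\int_0^t\kappa^2\dd r)$. For $N\ge2C'$, the first two terms on the right have a non-negative integral against $\omega$, because $E(0)=0$. The function $h$ in \eqref{eq:garding} satisfies $(h^2)'\le|M-K|^2+\kappa^2h^2$, so
\[
(N-1)\int_0^T\omega\,\kappa^2h^2\dd t\le\int_0^T\omega\,|M-K|^2\dd t .
\]
If also $N\ge1+2C_*/\gamma$, adding \eqref{eq:garding} yields \ref{S4}.

Theorem \ref{thm:main}(iii) now applies. Along paths, $\dot B=MB+BM^T-B^2+B$. The products $\nabla u\,B$, $u\otimes B$ and $B^2$ are integrable on $Q$. So \eqref{eq:giesekus} follows in the same way as \eqref{eq:kinetic}.
\end{proof}

\begin{remark}[Scope and open questions]\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Proposition \ref{prop:internal} is not tied to orientations. It applies, for instance, to a thixotropic fluid with $\Sigma=(1+z)(1+|D|^2)^{(p-2)/2}D$ and $\dot z=1-z-|M^\sym|z$, where $z(0)\in[0,1]$.
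\item Inertia provides the strong convergence in \ref{P1}. We make no claim about the quasi-static problem, in which $\partial_tu$ is omitted.
\item The Oldroyd-B law is not covered, since its stress grows exponentially with the accumulated strain and violates \ref{S1}.
\item We do not address uniqueness. For $p=2$, $\C=0$ and $\sigma=0$ the momentum equation is the classical Navier--Stokes system.
\end{enumerate}
\end{remark}

\section{The proof of the div--curl inequality}\label{sec:trunc}

It remains to prove Proposition \ref{prop:divcurl}. We assume \ref{P1}--\ref{P4} and write
\[
w_k=u_k-u,\qquad A_k=S_k-\bar S,\qquad B_k=\nabla w_k .
\]
Fix $\eta\in C_c^\infty(Q;[0,1])$. We regard $Q$ as a subset of a large flat torus $\T$ of dimension $1+d$, with Fourier variables $(\tau,\xi)$. All inverse operators below are defined to be zero on the modes with $\xi=0$.

\subsection{A family of multipliers}
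For $\nu>0$ consider the operator $\cL_k=\partial_t-\nu\Delta+\eps_k(-\Delta)^m$, whose symbol is
\[
\mathfrak l_k=i\tau+\nu|\xi|^2+\eps_k|\xi|^{2m}.
\]
Let $\mathbb P=\mathrm{Id}-\nabla\Delta^{-1}\diverg$, and define an operator on matrix fields by
\[
\cM_k=-\nu\,\cL_k^{-1}\nabla\mathbb P\diverg .
\]
Its symbol is $\mathfrak m_k\Pi(\xi)$, where $\mathfrak m_k=\nu|\xi|^2/\mathfrak l_k$ and $\Pi(\xi)$ is the orthogonal projection onto $\{v\otimes\xi:v\cdot\xi=0\}$.

\begin{lemma}\label{lem:mult}
Let $1<r<\infty$.
\begin{enumerate}[label=(\roman*)]
\item The operators $\cM_k$ and $\eps_k(-\Delta)^m\cL_k^{-1}$ are bounded on $L^r(\T)$, uniformly in $k$ and $\nu$.
\item $\int_\T Y:\cM_kY\ge\int_\T|\cM_kY|^2$ for every real matrix field $Y\in L^2(\T)$.
\item Fix $\nu$. If $h_k$ converges in $L^r(\T)$ and $|\alpha|\le2m$, then $\eps_k\partial_x^\alpha\cL_k^{-1}h_k\to0$ in $L^r(\T)$.
\item Fix $\nu$. If $h_k\weakto0$ in $L^r(\T)$ and $|\alpha|\le1$, then $\partial_x^\alpha\cL_k^{-1}h_k\to0$ in $L^r(\T)$.
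\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\zeta=(\tau,\xi)$. By the Marcinkiewicz theorem \cite[Chapter IV]{Stein}, a smooth symbol $\mathfrak a$ with $|\zeta^\beta\partial^\beta\mathfrak a|\le C$ for all $\beta\in\{0,1\}^{1+d}$ is a multiplier on $L^r(\R^{1+d})$, with norm controlled by $C$, $d$ and $r$. By de Leeuw's theorem \cite{deLeeuw}, its restriction to the dual lattice is a multiplier on $L^r(\T)$ with no larger norm.

Each of the three summands $\mathfrak b$ of $\mathfrak l_k$ satisfies $|\zeta^\beta\partial^\beta\mathfrak b|\le C|\mathfrak l_k|$, with $C$ independent of $\nu$ and $\eps_k$. By the quotient rule, $\mathfrak b/\mathfrak l_k$ satisfies the above condition for $\xi\ne0$. We multiply by a fixed smooth function of $\xi$ which vanishes near zero and equals one outside a small ball. This gives a smooth symbol with the same values at the lattice points with $\xi\ne0$. The same argument applies to $\Pi$, and (i) follows.

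(ii) We have $\operatorname{Re}\mathfrak m_k=\nu|\xi|^2(\nu|\xi|^2+\eps_k|\xi|^{2m})|\mathfrak l_k|^{-2}\ge|\mathfrak m_k|^2$. Now apply Parseval's identity.

(iii) The operators in question are uniformly bounded by (i), since $\partial_x^\alpha(-\Delta)^{-m}$ is bounded on $L^r(\T)$. They tend to zero on every trigonometric polynomial.

(iv) We have
\[
\partial_x^\alpha\cL_k^{-1}=\bigl(\mathrm{Id}-\eps_k(-\Delta)^m\cL_k^{-1}\bigr)\,\partial_x^\alpha(\partial_t-\nu\Delta)^{-1}.
\]
The first factor is uniformly bounded. The second is bounded on every $L^r(\T)$, $1<r<\infty$, by the proof of (i). It is compact on $L^2(\T)$, because its symbol tends to zero at infinity. By interpolation it is compact on $L^r(\T)$.
\end{proof}

\subsection{Localisation of the equation}

\begin{lemma}\label{lem:local}
For every fixed $\nu>0$,
\[
\eta B_k-\cM_k\bigl(\eta(B_k-A_k/\nu)\bigr)\longrightarrow0\qquad\text{in }L^s(\T).
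\]
\end{lemma}

\begin{proof}
Put $E_k=A_k-\nu B_k+R_k-R$, so that $E_k\weakto0$ in $L^s(Q)$. Subtracting from \ref{P3} its limit as $k\to\infty$, we find
\[
\cL_k\curl w_k=\curl\diverg E_k-\eps_k(-\Delta)^m\curl u\qquad\text{in }Q .
\]
We multiply by $\eta$ and write all commutators in divergence form. This gives, on $\T$,
\begin{equation}\label{eq:commute}
\cL_k(\eta\curl w_k)=\curl\diverg(\eta E_k)+\sum_{|\alpha|\le1}\partial_x^\alpha h_{k,\alpha}+\eps_k\sum_{|\alpha|\le2m}\partial_x^\alpha\tilde h_{k,\alpha}.
\end{equation}
The $h_{k,\alpha}$ arise from the commutators of $\eta$ with $\partial_t-\nu\Delta$ and with $\curl\diverg$. They are linear combinations of the entries of $B_k$ and $E_k$ with fixed smooth coefficients, so they tend to zero weakly in $L^s$. The $\tilde h_{k,\alpha}$ arise from $[(-\Delta)^m,\eta]\curl w_k$, which is of order $2m$ in $w_k$, and from $\eta(-\Delta)^m\curl u$, which is of order $2m$ in $\nabla u$. They are linear combinations of the entries of $w_k$ and $\nabla u$ with fixed smooth coefficients, so they converge strongly in $L^s$.

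The operator $\mathcal N=\nabla\Delta^{-1}\diverg$ is bounded on $L^s(\T)$ and satisfies $\mathcal N\curl v=\nabla\mathbb Pv$. We apply $\mathcal N\cL_k^{-1}$ to \eqref{eq:commute}. By Lemma \ref{lem:mult}(iii), (iv) and (i),
\[
\mathcal N(\eta\curl w_k)=-\nu^{-1}\cM_k(\eta E_k)+o(1)=\cM_k\bigl(\eta(B_k-A_k/\nu)\bigr)+o(1)
\]
in $L^s$. On the other hand, $w_k\to0$ in $L^s$ and $\diverg w_k=0$. Therefore
\[
\mathcal N(\eta\curl w_k)=\nabla\mathbb P(\eta w_k)+o(1)=\nabla(\eta w_k)-\nabla^2\Delta^{-1}(w_k\cdot\nabla\eta)+o(1)=\eta B_k+o(1).\qedhere
\]
\end{proof}

\subsection{The truncation}

\begin{proof}[Proof of Proposition \ref{prop:divcurl}]
We pass to a subsequence for which Lemma \ref{lem:split} provides a $q$-equi-integrable part $A_k^\eq$ of $A_k$. For $\lambda\ge1$ put
\[
\vartheta(\lambda)=\sup_k\Bigl(\int_{\{|G_k|>\lambda\}}|G_k|^p+\int_{\{|A_k^\eq|>\lambda^{p-1}\}}|A_k^\eq|^q\Bigr).
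\]
Then $\vartheta(\lambda)\to0$ as $\lambda\to\infty$. We choose $\nu=\lambda^{p-2}$ and define
\[
A_k^\lambda=A_k1_{\{|A_k|\le\lambda^{p-1}\}},\qquad B_k^\lambda=B_k1_{\{|B_k|\le\lambda\}},\qquad U_k=\cM_k\bigl(\eta(B_k^\lambda-A_k^\lambda/\nu)\bigr).
\]
The field $U_k$ is the gradient of a solenoidal field, and it takes the place of the gradient of a Lipschitz truncation. Below, $s'$ is the exponent dual to $s$, and the constants do not depend on $k$ or $\lambda$.

\smallskip
\noindent\textbf{Step 1: An energy inequality.}
Lemma \ref{lem:mult}(ii) states that $\int\eta A_k^\lambda:U_k\le\nu\int(\eta B_k^\lambda-U_k):U_k$. Consequently
\begin{equation}\label{eq:key}
\int_Q\eta^2A_k^\lambda:B_k^\lambda\le\int_\T(\eta A_k^\lambda+\nu U_k):(\eta B_k^\lambda-U_k).
\end{equation}

\smallskip
\noindent\textbf{Step 2: The first factor.}
We have $s'>\max\{p,q\}$ and $(p-1)q=p$. Hence
\[
\int_Q|A_k^\lambda|^{s'}+\int_Q|\nu B_k^\lambda|^{s'}\le\lambda^{(p-1)s'-p}\int_Q\bigl(|A_k|^q+|B_k|^p\bigr).
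\]
Note that $p-1-\frac p{s'}=\frac ps-1$. With Lemma \ref{lem:mult}(i) we obtain
\begin{equation}\label{eq:first}
\|A_k^\lambda\|_{L^{s'}}+\|\nu B_k^\lambda\|_{L^{s'}}+\|\nu U_k\|_{L^{s'}}\le C\lambda^{\frac ps-1}.
\end{equation}

\smallskip
\noindent\textbf{Step 3: The second factor.}
For large $k$,
\[
B_k-B_k^\lambda=G_k1_{\{|G_k|>\lambda\}}+(B_k-G_k),\qquad A_k-A_k^\lambda=A_k^\eq1_{\{|A_k^\eq|>\lambda^{p-1}\}}+(A_k-A_k^\eq).
\]
The terms in brackets tend to zero in $L^s$. As $s<\min\{p,q\}$,
\[
\int_{\{|G_k|>\lambda\}}|G_k|^s+\int_{\{|A_k^\eq|>\lambda^{p-1}\}}|A_k^\eq/\nu|^s\le\lambda^{s-p}\vartheta(\lambda).
\]
Moreover, Lemma \ref{lem:local} gives
\[
\eta B_k^\lambda-U_k=-\eta(B_k-B_k^\lambda)+\cM_k\Bigl(\eta\bigl(B_k-B_k^\lambda-(A_k-A_k^\lambda)/\nu\bigr)\Bigr)+o(1)
\]
in $L^s$, as $k\to\infty$ with $\lambda$ fixed. Using Lemma \ref{lem:mult}(i) once more, we conclude that
\begin{equation}\label{eq:second}
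\limsup_{k\to\infty}\Bigl(\|(A_k-A_k^\lambda)/\nu\|_{L^s}+\|\eta B_k^\lambda-U_k\|_{L^s}\Bigr)\le C\lambda^{1-\frac ps}\vartheta(\lambda)^{1/s}.
\end{equation}

\smallskip
\noindent\textbf{Step 4: Conclusion.}
The powers of $\lambda$ in \eqref{eq:first} and \eqref{eq:second} cancel. Thus \eqref{eq:key} and H\"older's inequality give
\[
\limsup_{k\to\infty}\int_Q\eta^2A_k^\lambda:B_k^\lambda\le C\vartheta(\lambda)^{1/s}.
\]
For large $k$,
\[
A_k:G_k-A_k^\lambda:B_k^\lambda=A_k:G_k1_{\{|G_k|>\lambda\}}+(A_k-A_k^\lambda):B_k^\lambda .
\]
The first term on the right has $L^1$-norm at most $C\vartheta(\lambda)^{1/p}$. By \eqref{eq:first} and \eqref{eq:second}, the upper limit of the $L^1$-norm of the second is at most $C\vartheta(\lambda)^{1/s}$. Finally, $\bar S:G_k\weakto0$ in $L^1(Q)$, so $A_k:G_k\weakto P$. Altogether
\[
\int_Q\eta^2P\le C\bigl(\vartheta(\lambda)^{1/s}+\vartheta(\lambda)^{1/p}\bigr).
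\]
Letting $\lambda\to\infty$ gives $\int_Q\eta^2P\le0$. Since $\eta$ was arbitrary, $P\le0$ almost everywhere.
\end{proof}

\end{document}
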